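\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{notation}[lem]{Notation}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\mz}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\f}{\noindent}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}

\begin{document}

\title{On oriented $m$-representations of permutation groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation group $G$ on a set $\Omega$ admits an {\em oriented $m$-representation} if $G$, acting simultaneously on $m$ copies of $\Omega$, is the full automorphism group of a digraph without digons. When both $G$ and the digraph are regular, this is an oriented $m$-semiregular representation. For every $m\geq2$, we determine the permutation groups of odd order and degree at least two that admit an oriented $m$-representation: they are exactly the $2$-closed ones. We also show that each of these groups is the intersection of the automorphism groups of two tournaments. Both statements are best possible. The main step is an extension of a theorem of Gluck: in a permutation group of odd order, every intersection of set stabilizers is again a set stabilizer.

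\medskip
\f{\bf Keywords:} $2$-closed group, group of odd order, tournament, set stabilizer, regular representation, O$m$SR.

\medskip
\f{\bf 2020 Mathematics Subject Classification:} 05C25, 20B25, 20B05, 05C20.
\end{abstract}

\section{Introduction}

Groups, sets and digraphs are finite throughout. The arc set $A(\G)$ of a digraph $\G$ consists of ordered pairs of distinct vertices, and $\Aut(\G)$ is the group of permutations of the vertices preserving $A(\G)$. We call $\G$ {\em oriented} if no two vertices are joined by arcs in both directions, and a {\em tournament} if any two vertices are joined by exactly one arc. It is {\em regular} if all its in- and out-valencies are equal.

Which permutation groups are automorphism groups of digraphs? This is the concrete form of K\"onig's problem (see \cite{BabaiH}), and it is best understood for regular groups. Babai \cite{Babai} showed that all but five groups have a digraphical regular representation. The corresponding classifications for graphs, tournaments and oriented digraphs are in \cite{Godsil}, \cite{BabaiI} and \cite{MorrisSpiga}. Almost all of the exceptions disappear when several regular orbits are allowed. Du, Feng and Spiga \cite{DFS} classified the groups which, acting semiregularly with $m$ orbits, are the automorphism group of a regular graph or digraph. Du, Feng and Bang \cite{DFB} did the same for regular oriented digraphs, that is, for {\em oriented $m$-semiregular representations} (O$m$SRs for short).

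Much less is known when point stabilizers are nontrivial. Following Wielandt \cite{Wielandt}, a group $G\leq\Sym(\Omega)$ is {\em $k$-closed} if it contains every permutation that fixes each $G$-orbit on $\Omega^k$ setwise. Regular groups are $2$-closed, and so is the automorphism group of any digraph. However, a $2$-closed group need not be the automorphism group of a digraph; see \cite{GMZ} for primitive examples. It is the automorphism group of the colouring of $\Omega^2$ by its orbits, but this colouring may have as many as $|\Omega|^2$ colours. So the question is how far the number of colours can be reduced. Questions of this kind have been studied by Grech and Kisielewicz \cite{GK1}, who also characterized the abelian automorphism groups of coloured graphs and digraphs \cite{GK2}.

In this paper, we find the least number of colours that suffices for all $2$-closed groups of odd order. Odd order is the natural setting for tournaments: the automorphism group of a tournament has odd order, and by Moon \cite{Moon} every abstract group of odd order occurs. Let $G\leq\Sym(\Omega)$ act on $\Omega\times\{1,\ldots,m\}$ by $(u,i)^g=(u^g,i)$. An {\em oriented $m$-representation} of $G$ is an oriented digraph on this set whose automorphism group is exactly $G$. If $G$ and the digraph are regular, then it is an O$m$SR. Our main result is the following.

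\begin{theorem}\label{theo=main}
Let $G$ be a permutation group of odd order on a set $\Omega$ with $|\Omega|\geq2$, and let $m\geq2$ be an integer. Then the following are equivalent.
\begin{enumerate}
\item $G$ is $2$-closed.
\item $G=\Aut(T)\cap\Aut(T')$ for two tournaments $T$ and $T'$ on $\Omega$.
\item $G$ is the automorphism group of a colouring, with at most three colours, of the ordered pairs of distinct points of $\Omega$.
\item $G$ admits an oriented $m$-representation.
\end{enumerate}
Moreover, if $G$ is transitive, then the digraph in {\rm(4)} can be chosen to be regular.
\end{theorem}

None of the numbers in Theorem~\ref{theo=main} can be lowered. Infinitely many transitive $2$-closed groups of odd order need two tournaments, three colours and $m\geq2$ (Remark~\ref{rem=sharp}). Condition (1) can be tested in polynomial time by \cite{EP}. For nontrivial regular groups of odd order, the theorem recovers the case $m\geq2$ of \cite{DFB}, without computer calculations and without the classification in \cite{MorrisSpiga}.

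We deduce Theorem~\ref{theo=main} from a result on permutation groups. Gluck \cite{Gluck} proved that in a permutation group of odd order some subset has trivial setwise stabilizer. We show that every subgroup that could possibly be a set stabilizer is one.

\begin{theorem}\label{theo=set}
Let $M$ be a group of odd order acting on a set $X$, and let $J\leq M$. Then there is a subset of $X$ whose setwise stabilizer in $M$ is
\[
\{h\in M\mid h\text{ fixes every $J$-orbit on $X$ setwise}\}.
\]
Equivalently, every intersection of set stabilizers in $M$ is a set stabilizer in $M$.
\end{theorem}

Gluck's theorem is the case $J=1$. The assumption on the order cannot be dropped, as $\Sym(3)$ shows. The difficulty in the general case is that $J$ may have very few orbits compared with the size of $M$, so that counting invariant subsets does not suffice. Theorem~\ref{theo=set} also solves the concrete problem for groups of odd order in every arity greater than two.

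\begin{cor}\label{cor=arity}
Let $k\geq3$. A permutation group of odd order is the automorphism group of a single $k$-ary relation if and only if it is $k$-closed.
\end{cor}

We do not determine which groups of odd order are already the automorphism group of one tournament, and we prove no bound for groups of even order. Our proofs use the Feit--Thompson theorem and a regular orbit theorem of Espuelas, but not the classification of finite simple groups. Two devices are borrowed from the literature on Gluck's theorem and regular orbits \cite{Espuelas,Gluck,ManzWolf}. One is the choice between a subset of a block and its complement, and the other is the use of sign patterns for imprimitive linear groups.

The paper is arranged as follows. Section~2 fixes notation and collects the results we need. In Section~3, we study a minimal counterexample to Theorem~\ref{theo=set}. It is affine and primitive (Lemma~\ref{lem=primitive}), and it is generated by the minimal overgroups of $J$ (Lemma~\ref{lem=overgroups}). Decomposing subsets along parallel classes of hyperplanes allows us to pass to a smaller action, unless the characteristic is $3$ (Lemma~\ref{lem=three}). That case is then excluded using the structure of the point stabilizer. Section~4 contains the proofs of Theorem~\ref{theo=main} and Corollary~\ref{cor=arity}.

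\section{Closures, affine groups and notations}

In this section, we introduce our notation and state the known results used later.

\begin{notation}\label{not=closure}
Let a group $M$ act on the right on a set $X$, and let $J\leq M$.
\begin{enumerate}
\item The stabilizer of a point $x$ is $M_x$, and the setwise stabilizer of a subset $S$ is $M_S$.
\item The {\em closure} $J^*$ of $J$ is the group of all $h\in M$ fixing every $J$-orbit on $X$ setwise.
\item A subset $S\subseteq X$ is a {\em defining set} for $(X,M,J)$ if $M_S=J^*$. A defining set is $J$-invariant, and its complement is also a defining set.
\item A subgroup $H\leq M$ is a {\em minimal overgroup} of $J$ if $J$ is a maximal subgroup of $H$.
\end{enumerate}
\end{notation}

Theorem~\ref{theo=set} says that defining sets exist when $|M|$ is odd. Its two formulations agree because $J^*$ is an intersection of set stabilizers, while any such intersection is its own closure.

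\begin{lem}\label{lem=half}
Let a group $M$ of odd order act on a set $Z$.
\begin{enumerate}
\item No element of $M$ interchanges two distinct points of $Z$.
\item Let $\iota$ be a fixed-point-free involution of $Z$ commuting with the action of $M$. Then $z$ and $z^\iota$ always lie in different $M$-orbits. Hence some $M$-invariant subset of $Z$ contains exactly one point of each pair $\{z,z^\iota\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds since $g\in\langle g^2\rangle$ for all $g\in M$. If $z^g=z^\iota$, then $g$ interchanges $z$ and $z^\iota$, contrary to (1). So $\iota$ pairs off the $M$-orbits, and we may take one orbit from each pair.
\end{proof}

We call a subset as in Lemma~\ref{lem=half}(2) an {\em invariant half} of $Z$. The involution will be complementation of sets, negation of nonzero vectors or reversal of ordered pairs.

The next statement combines the Feit--Thompson theorem \cite{FT} with the classical description of primitive solvable groups.

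\begin{prop}\label{prop=affine}
Let $M$ be a primitive permutation group of odd order on a set $X$ with $|X|\geq2$. Then $X$ can be identified with a vector space $V=\F_p^d$, where $p$ is an odd prime, so that $M=V\rtimes M_0$. Here $V$ acts by translations and $M_0\leq\GL(V)$ is irreducible.
\end{prop}

An irreducible linear group is {\em primitive} if it does not permute the summands of any decomposition of the space into two or more nonzero subspaces. We need the following result of Espuelas \cite[Lemma~2.1]{Espuelas} only in characteristic $3$, where it is also covered by \cite{Yang}.

\begin{prop}\label{prop=Espuelas}
Let $W$ be a finite vector space of odd characteristic, and let $K\leq\GL(W)$ be a primitive linear group of odd order. If the Fitting subgroup of $K$ is not cyclic, then $K$ has a regular orbit on $W$.
\end{prop}

\begin{rem}\label{rem=linear}
Let $V$ be a finite vector space over $\F_p$, with dual space $V^*$. We use the following standard facts (see \cite{ManzWolf}).
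\begin{enumerate}
\item A $p'$-group of affine transformations of $V$ fixes a point, namely the average of any orbit.
\item A nontrivial normal subgroup of an irreducible group $K\leq\GL(V)$ fixes no nonzero vector. In particular, it is not a $p$-group.
\item A linear map fixes equally many vectors in $V$ and in $V^*$. Hence a linear group has equally many orbits on $V$ and on $V^*$.
\item If $K\leq\GL(V)$ is irreducible, then $V=W_1\oplus\cdots\oplus W_k$ with $k\geq1$, where $K$ permutes the $W_i$ transitively and the stabilizer of $W_i$ induces a primitive linear group on $W_i$.
\end{enumerate}
\end{rem}

Let $V=\F_p^d$ with $p$ odd. A {\em direction} is a class of $p$ parallel affine hyperplanes of $V$. We regard the power set $2^V$ as a vector space over $\F_2$, with symmetric difference as addition. For a direction $\delta$, let $U_\delta$ be the subspace consisting of the unions of an even number of members of $\delta$.

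\begin{lem}\label{lem=components}
We have $2^V=\{\emptyset,V\}\oplus\bigoplus_\delta U_\delta$, where $\delta$ runs over all directions.
\end{lem}

\begin{proof}
Identify subsets with functions $V\to\F_2$, and extend scalars to a field containing a primitive $p$th root of unity. Then $U_\delta$ becomes the space of functions that are constant on each member of $\delta$ and whose $p$ values add up to zero. This space is spanned by the $p-1$ nontrivial characters of $V$ that are constant on the members of $\delta$. Each nontrivial character arises from exactly one direction, and the characters form a basis of the space of all functions.
\end{proof}

We write $Q_\delta$ for the component of a subset $Q\subseteq V$ in $U_\delta$. If $h$ is an invertible affine transformation of $V$, then $(Q_\delta)^h=(Q^h)_{\delta^h}$, and $Q^h$ has the same component as $Q$ in $\{\emptyset,V\}$.

\section{Proof of Theorem~\ref{theo=set}}

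In this section, we suppose that Theorem~\ref{theo=set} is false. Among all triples $(X,M,J)$ with $|M|$ odd that have no defining set, choose one with $|X|$ minimal and, subject to this, with $|M|$ minimal. Then $M$ acts faithfully and $|X|\geq2$. Replacing $J$ by $J^*$, we may assume that
\begin{equation}\label{eq=closed}
J=J^*,\text{ and $J$ is not the stabilizer in $M$ of any subset of $X$.}
\end{equation}
In particular $J\neq M$, since $M$ is the stabilizer of the empty set.

\begin{lem}\label{lem=primitive}
The group $M$ is primitive on $X$.
\end{lem}

\begin{proof}
If $M$ is intransitive, then by minimality there is a defining set on each $M$-orbit. Their union is a defining set for $(X,M,J)$, which is impossible.

Suppose now that $M$ is transitive and has a nontrivial system of blocks $\mathcal D$. Consider the set of pairs $(D,A)$ with $D\in\mathcal D$ and $A\subseteq D$, with the involution $(D,A)\mapsto(D,D\setminus A)$. Let $Z^+$ be an invariant half of this set. By minimality, there is a defining set $\mathcal S$ for $(\mathcal D,M,J)$.

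For one block $D$ in each $J$-orbit on $\mathcal D$, choose a defining set $A_D$ for $(D,M_D,J_D)$. After replacing $A_D$ by its complement in $D$ if necessary, we have
\begin{equation}\label{eq=palette}
(D,A_D)\in Z^+\iff D\in\mathcal S.
\end{equation}
Put $A_{D^j}:=(A_D)^j$ for $j\in J$. This is well defined because $A_D$ is $J_D$-invariant. Now, for every block $D$, the set $A_D$ is a defining set for $(D,M_D,J_D)$ and satisfies \eqref{eq=palette}. The union $Q$ of all the sets $A_D$ is $J$-invariant.

Let $h\in M_Q$. Then $(A_D)^h=A_{D^h}$ for all $D$, so $h$ stabilizes $\mathcal S$ by \eqref{eq=palette}. Thus for each block $D$ there is $j\in J$ with $D^h=D^j$. The element $hj^{-1}$ stabilizes $D$ and $A_D$, and so it fixes every $J_D$-orbit in $D$ setwise. Therefore $x^h\in x^J$ for all $x\in D$. This gives $M_Q=J^*$, contrary to \eqref{eq=closed}.
\end{proof}

By Proposition~\ref{prop=affine}, we may now write $X=V=\F_p^d$ and $M=V\rtimes M_0$. We denote by $\overline H\leq M_0$ the group of linear parts of a subgroup $H\leq M$.

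\begin{lem}\label{lem=overgroups}
The following hold.
\begin{enumerate}
\item $M$ is generated by the minimal overgroups of $J$.
\item $M=B\,N_M(J\cap B)$ for every normal subgroup $B$ of $M$.
\item $J\cap V=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M'$ be the group generated by the minimal overgroups of $J$, and suppose that $M'\neq M$. By the minimality of $|M|$, there is $Q\subseteq X$ with $M'_Q=J$. By \eqref{eq=closed}, the group $M_Q$ properly contains $J$, so it contains a minimal overgroup of $J$. This overgroup lies in $M'_Q=J$, a contradiction. So (1) holds.

Let $H$ be a minimal overgroup of $J$. As $J\leq J(H\cap B)\leq H$, we have
\begin{equation}\label{eq=dichotomy}
H\cap B=J\cap B\qquad\text{or}\qquad H=J(H\cap B).
\end{equation}
In the first case $H$ normalizes $J\cap B$, and in the second $H\leq JB$. Either way $H$ lies in the subgroup $B\,N_M(J\cap B)$. Thus (2) follows from (1).

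Take $B=V$ in (2). Since $V$ is abelian, $J\cap V$ is normal in $M$, and so it is $1$ or $V$. If $V\leq J$, then $J$ is transitive and $J=J^*=M$, which was excluded. This proves (3).
\end{proof}

We next use Lemma~\ref{lem=components} to pass from the action on points to the action on directions.

\begin{lem}\label{lem=three}
We have $p=3$.
\end{lem}

\begin{proof}
Suppose that $p\geq5$. For a direction $\delta$, let $E_\delta$ be the permutation group induced on $\delta$ by its stabilizer $M_\delta$. It is a subgroup of odd order of $\AGL(1,p)$. We regard the elements of $U_\delta$ as the subsets of $\delta$ of even size. Say that a nonempty $A\in U_\delta$ has {\em type $0$} if $|A|$ is twice the order of the stabilizer of $A$ in $E_\delta$, and {\em type $1$} otherwise. The action of $M$ preserves types.

Call $\delta$ {\em admissible} if $J_\delta$ fixes a member of $\delta$, and let $\mathcal A$ be the set of admissible directions. A subgroup of $\AGL(1,p)$ without a fixed point contains the translations. So if $\delta\notin\mathcal A$, then $J_\delta$ is transitive on $\delta$. Hence
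\begin{equation}\label{eq=vanish}
R_\delta=\emptyset\quad\text{whenever $R\subseteq V$ is $J$-invariant and $\delta\notin\mathcal A$.}
\end{equation}

\smallskip
\f{\bf Claim:} For $\delta\in\mathcal A$ and $t\in\{0,1\}$, there is a nonempty $A^t\in U_\delta$ of type $t$ whose stabilizer in $E_\delta$ is the group induced by $J_\delta$.
\smallskip

\f{\em Proof of Claim.} Identify $\delta$ with $\F_p$ so that $J_\delta$ induces a group $C\leq\F_p^\times$ of multiplications. Then $|C|$ is odd and $-1\notin C$. Put
\[
A^0:=C\cup(-C),\qquad
A^1:=\begin{cases}C\cup\{0\}&\text{if }C\neq1,\\ \{1,-1,2,-2\}&\text{if }C=1.\end{cases}
\]
Each of these sets is $C$-invariant, has even size less than $p$, and has average $0$. Its stabilizer in $E_\delta$ therefore fixes $0$, and so it is a subgroup of odd order of $\F_p^\times$ containing $C$. This subgroup is semiregular on the nonzero elements of the set, whose number is $2|C|$, $|C|$ or $4$, respectively. Hence the stabilizer is $C$. Finally, $|A^0|=2|C|$ and $|A^1|\neq2|C|$. This proves the claim.
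\smallskip

Since $|\mathcal A|<|X|$, there is a defining set $\mathcal S$ for $(\mathcal A,M_{\mathcal A},J)$. For one direction $\delta$ in each $J$-orbit on $\mathcal A$, let $Q_\delta$ be the set $A^1$ of the claim if $\delta\in\mathcal S$, and the set $A^0$ otherwise. Put $Q_{\delta^j}:=(Q_\delta)^j$ for $j\in J$. Then $Q:=\sum_{\delta\in\mathcal A}Q_\delta$ is a $J$-invariant subset of $V$.

Let $h\in M_Q$. The nonempty components of $Q$ are those indexed by $\mathcal A$, and the components of type $1$ are those indexed by $\mathcal S$. Thus $h$ stabilizes both $\mathcal A$ and $\mathcal S$, and so it fixes every $J$-orbit on $\mathcal A$ setwise. Let $R\subseteq V$ be $J$-invariant, let $\delta\in\mathcal A$, and choose $j\in J$ with $\delta^h=\delta^j$. The element $hj^{-1}$ fixes $\delta$ and $Q_\delta$. By the claim, it acts on $\delta$ as an element of $J_\delta$, and so it fixes $R_\delta$. Therefore
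\[
(R_\delta)^h=(R_\delta)^j=R_{\delta^j}=R_{\delta^h}.
\]
Together with \eqref{eq=vanish}, this shows that $R^h=R$. Hence $M_Q=J^*$, contrary to \eqref{eq=closed}.
\end{proof}

For $p=3$ there are no longer two types to choose from, and a different argument is needed. The nonempty elements of $U_\delta$ are now the complements of the three members of $\delta$. So if $\mathcal H$ is a set of pairwise non-parallel hyperplanes, then by Lemma~\ref{lem=components} the sum of their complements is a subset of $V$ with the same stabilizer as $\mathcal H$.

Let $M$ act on $V^*$ through linear parts. For $0\neq y\in V^*$, let $\delta(y)$ be the direction containing $\ker y$. By Lemma~\ref{lem=half}, the stabilizer of $\delta(y)$ in $M$ is $M_y$. If an element of $M_y$ fixes one member of $\delta(y)$, then it fixes all three, as it has odd order.

\begin{notation}\label{not=lift}
Let $Y\subseteq V^*$ be $M$-invariant with $Y\cap(-Y)=\emptyset$, and suppose that $J_y$ fixes a point of $V$ for every $y\in Y$. Let $S\subseteq Y$ be $J$-invariant. A {\em lift} of $S$ is a $J$-invariant set of hyperplanes consisting of exactly one member of $\delta(y)$ for each $y\in S$.
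\end{notation}

In this situation $J_y$ fixes every member of $\delta(y)$. So lifts exist, and the hyperplanes can be prescribed freely on a set of representatives of the $J$-orbits on $S$. Let $H$ be the stabilizer in $M$ of a lift of $S$. Then $H$ contains $J$ and is the stabilizer of a subset of $V$. Using \eqref{eq=closed}, we obtain
\begin{equation}\label{eq=lift}
J<H,\qquad H\text{ stabilizes }S,\qquad H\cap V=\{v\in V\mid y(v)=0\text{ for all }y\in S\}.
\end{equation}

\begin{lem}\label{lem=regular}
No nonzero vector of $V^*$ has trivial stabilizer in $M_0$.
\end{lem}

\begin{proof}
Suppose otherwise, and let $Y$ be an invariant half of the set of such vectors. For $y\in Y$ we have $M_y=V$, so $J_y=1$ by Lemma~\ref{lem=overgroups}(3). Thus Notation~\ref{not=lift} applies. Note that every $M_0$-orbit in $Y$ spans $V^*$, by irreducibility.

If $\overline J=M_0$, then the stabilizer $H$ of a lift of $Y$ satisfies $H\cap V=1$ and $H\leq JV$. Hence $H=J$, contrary to \eqref{eq=lift}.

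So $\overline J\neq M_0$. Fix $y\in Y$, and let $H$ be the stabilizer of a lift of $S:=Y\setminus y^J$. Then $H$ stabilizes $y^J$. Since $M_y=V$, it follows that $H=J(H\cap V)$. By \eqref{eq=lift}, the annihilator $W$ of $S$ in $V$ is nonzero. In particular, $S$ contains no $M_0$-orbit, and so $Y=y^{M_0}$.

Let $g_1=1,g_2,\ldots,g_t$ represent the right cosets of $\overline J$ in $M_0$. The sets $Y_i:=y^{\overline Jg_i}$ partition $Y$, and $W^{g_i}$ is the annihilator of $Y\setminus Y_i$. Suppose that $\sum_i w_i=0$ with $w_i\in W^{g_i}$. Every element of $Y_i$ vanishes on all $w_l$ with $l\neq i$, and hence also on $w_i$. So all of $Y$ vanishes on $w_i$, and $w_i=0$. Since $M_0$ is irreducible and permutes the subspaces $W^{g_i}$, we conclude that
\[
V=W^{g_1}\oplus\cdots\oplus W^{g_t}.
\]
Each element of $Y$ is nonzero on exactly one summand.

Now $y':=y-y^{g_2}$ is nonzero on exactly two summands. An element of $M_0$ fixing $y'$ stabilizes both of them, by Lemma~\ref{lem=half}(1). Since $y$ agrees with $y'$ on $W^{g_1}$ and vanishes on the other summands, this element fixes $y$, and so it is trivial. Hence $y'$ or $-y'$ belongs to $Y$, a contradiction.
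\end{proof}

We now set up the notation for the last step. By Remark~\ref{rem=linear}(4), write $V^*=W_1\oplus\cdots\oplus W_k$, where $M_0$ permutes the summands transitively and the stabilizer of $W_i$ induces a primitive linear group $K_i$ on $W_i$. Let $V=V_1\oplus\cdots\oplus V_k$ be the dual decomposition, and let $B$ be the kernel of the action of $M$ on $\{1,\ldots,k\}$. Then $V\leq B$, and $B$ acts on $V$ coordinatewise, by affine transformations of the spaces $V_i$.

Since $k<|X|$, the triple $(\{1,\ldots,k\},M,B)$ has a defining set $\Delta$. Thus $M_\Delta=B$. Let $P$ be an invariant half of $\bigcup_i(W_i\setminus\{0\})$, put $P_i:=P\cap W_i$, and define
\[
\Pi:=\{y_1+\cdots+y_k\mid y_i\in-P_i\text{ for }i\in\Delta,\ y_i\in P_i\text{ for }i\notin\Delta\}.
\]
For $h\in M$, the set $\Pi^h$ is defined in the same way with $\Delta^h$ in place of $\Delta$. By Lemma~\ref{lem=half}(2), the set $\Delta^h$ is never the complement of $\Delta$. Therefore
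\begin{equation}\label{eq=box}
\Pi^h=\Pi\ \ (h\in B),\qquad \Pi^h\cap\Pi=\emptyset\ \ (h\in M\setminus B),\qquad \Pi^h\cap(-\Pi)=\emptyset\ \ (h\in M).
\end{equation}

\begin{lem}\label{lem=box}
The following hold.
\begin{enumerate}
\item For each $i$, we have $\dim W_i\geq3$, and the Fitting subgroup $F_i$ of $K_i$ is cyclic.
\item $\Pi$ is not contained in the union of two proper subspaces of $V^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that some nonzero vector of $W_i$ has trivial stabilizer in $K_i$. By transitivity, this holds for every $i$. After adjusting signs, the sum of $k$ such vectors lies in $\Pi$. By \eqref{eq=box}, it has trivial stabilizer in $M_0$, contrary to Lemma~\ref{lem=regular}. So $K_i\neq1$ and $K_i$ has no regular orbit. Now $F_i$ is cyclic by Proposition~\ref{prop=Espuelas}. Also $\dim W_i\geq3$, because $\GL(1,3)$ and $\GL(2,3)$ have no nontrivial irreducible subgroups of odd order.

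(2) We first show that $P_i$ is not contained in a union of two affine hyperplanes $\{u=c\}$ and $\{u'=c'\}$ of $W_i$. Here $u$ and $u'$ are nonzero linear forms on $W_i$. Assume that it is.

Suppose that $u$ and $u'$ are linearly independent. As $\dim W_i\geq3$, there is a nonzero $w\in W_i$ with $u(w)=1-c^2$ and $u'(w)=1-c'^2$. In $\F_3$ we have $\pm(1-c^2)\neq c$ for every $c$. So neither $w$ nor $-w$ lies in the union, although one of them lies in $P_i$. This is a contradiction.

Suppose that $u$ and $u'$ are dependent. Then $P_i$ misses some hyperplane $\{u=e\}$. We have $e\neq0$, because $\ker u$ contains a nonzero vector and its negative. Hence $\{u=-e\}\subseteq P_i$. As $K_i$ is irreducible, some image $u^g$ with $g\in K_i$ is independent of $u$. Since $P_i$ is $K_i$-invariant, it also misses $\{u^g=e\}$. But this hyperplane meets $\{u=-e\}$, again a contradiction.

The same conclusion then holds for $-P_i$. Now take two nonzero linear forms on $V^*$, and substitute values $y_1,\ldots,y_k$ for the coordinates one at a time. At step $i$, the values of $y_i$ that turn a given nonzero affine function into the zero function of the remaining coordinates lie in one affine hyperplane of $W_i$. So we can choose $y_i$ in $P_i$ or in $-P_i$, as required, so that both functions remain nonzero. We end with an element of $\Pi$ on which neither form vanishes.
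\end{proof}

We can now complete the proof of Theorem~\ref{theo=set}.

\begin{proof}[\bf Proof of Theorem~\ref{theo=set}]
Put $L:=J\cap B$, and let $I$ be the set of those $i$ for which $L$ fixes a point of $V_i$. The set $I$ is invariant under $B$ and under $N_M(L)$. By Lemma~\ref{lem=overgroups}(2), it is invariant under $M$. Hence $I=\emptyset$ or $I=\{1,\ldots,k\}$.

\medskip
\f{\bf Case 1:} $I=\emptyset$.

By Lemma~\ref{lem=box}(1), every subgroup of $F_i$ is normal in $K_i$. So Remark~\ref{rem=linear}(2) shows that $F_i$ is a $3'$-group whose nonidentity elements fix no nonzero vector of $W_i$, and hence none of $V_i$. The Fitting subgroup of a solvable group contains its own centralizer. Thus $K_i/F_i$ embeds in $\Aut(F_i)$ and is abelian. Let $N$ be the group of elements of $B$ that induce an element of $F_i$ on $W_i$ for every $i$. Then $V\leq N\trianglelefteq M$, the quotient $N/V$ is a $3'$-group, and $B/N$ is abelian.

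\smallskip
\f{\bf Claim:} If $J\leq H\leq M$ and $H\cap V=1$, then $H\cap B$ is abelian.
\smallskip

\f{\em Proof of Claim.} The group $H\cap N$ is a $3'$-group, so it fixes a point of each $V_i$ by Remark~\ref{rem=linear}(1). Suppose that one of its elements has nontrivial linear part on $V_i$. Then this fixed point is unique. As $L$ normalizes $H\cap N$, the point is fixed by $L$, contrary to $I=\emptyset$. Hence $H\cap N\leq H\cap V=1$, and $H\cap B$ embeds in $B/N$. This proves the claim.
\smallskip

By Lemma~\ref{lem=overgroups}(3), the claim applies to $J$, and so $L$ is abelian. Let $H$ be a minimal overgroup of $J$. If $H\cap V\neq1$, then $H=J(H\cap V)\leq V N_M(L)$. If $H\cap V=1$, then $H\cap B$ centralizes $L$ by the claim, and $H\leq N_M(L)$ in both cases of \eqref{eq=dichotomy}. Now Lemma~\ref{lem=overgroups}(1) gives $M=VN_M(L)$.

It follows that $\overline L$ is an abelian normal subgroup of $M_0$. Its Sylow $3$-subgroup is then normal in $M_0$, and so it is trivial by Remark~\ref{rem=linear}(2). Thus $L\cong\overline L$ is a $3'$-group and fixes a point of $V$. This contradicts $I=\emptyset$.

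\medskip
\f{\bf Case 2:} $I=\{1,\ldots,k\}$.

Here $L$ fixes a point of $V$, which we take as the origin. Put $Y:=\bigcup_{h\in M}\Pi^h$. By \eqref{eq=box}, we have $Y\cap(-Y)=\emptyset$ and $M_y\leq B$ for every $y\in Y$. In particular, $J_y\leq L$ fixes the origin, and Notation~\ref{not=lift} applies to $Y$.

Since $|Y|<|X|$, there is a defining set $S$ for $(Y,M,J)$. By Lemma~\ref{lem=box}(2), after replacing $S$ by $Y\setminus S$ if necessary, we may assume that $S\cap\Pi$ spans $V^*$. By \eqref{eq=box},
\begin{equation}\label{eq=orbit}
y^J\cap\Pi=y^L\qquad\text{for all }y\in\Pi.
\end{equation}
As $L$ acts linearly, we can therefore choose a lift of $S$ that contains $\ker y$ for every $y\in S\cap\Pi$. Let $H$ be its stabilizer in $M$. Then $H$ stabilizes $S$, and so it fixes every $J$-orbit on $Y$ setwise.

Take $y\in\Pi$. For each $h\in H$ there is $j\in J$ with $hj^{-1}\in M_y\leq B$. Hence
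\begin{equation}\label{eq=factor}
H=(H\cap B)J.
\end{equation}
The group $H\cap B$ stabilizes $S\cap\Pi$, and so it permutes the hyperplanes $\ker y$ with $y\in S\cap\Pi$. Their intersection is $\{0\}$. Thus $H\cap B$ acts linearly on $V$.

Let $h\in H\cap B$ and $z\in V^*$. Since $W_i=P_i\cup(-P_i)\cup\{0\}$, we can write $z=\sum_i c_iy_i$ with $c_i\in\F_3$, $y_i\in W_i$ and $y:=\sum_i y_i\in\Pi$. By \eqref{eq=orbit}, there is $l\in L$ with $y^h=y^l$. Both $h$ and $l$ stabilize every $W_i$. So $y_i^h=y_i^l$ for all $i$, and hence $z^h=z^l$.

This shows that the linear groups $L\leq H\cap B$ have the same orbits on $V^*$. By Remark~\ref{rem=linear}(3), they have equally many orbits on $V$, and so they have the same orbits on $V$. Therefore $H\cap B\leq J^*=J$. Now \eqref{eq=factor} gives $H=J$, contrary to \eqref{eq=lift}.

\medskip
Both cases are impossible, and Theorem~\ref{theo=set} follows.
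\end{proof}

\section{Proof of Theorem~\ref{theo=main}}

In this section, we apply Theorem~\ref{theo=set} to the automorphism group of a tournament acting on its arcs.

\begin{lem}\label{lem=arcs}
Let $G$ be a $2$-closed permutation group of odd order on $\Omega$, where $|\Omega|\geq2$. Then there are a tournament $T$ on $\Omega$ and a set $S\subseteq A(T)$ such that $G=\Aut(T)_S$ and every point of $\Omega$ lies on an arc of $S$.
\end{lem}

\begin{proof}
An invariant half of the set of ordered pairs of distinct points is the arc set of a tournament $T$ with $G\leq\Aut(T)$. The group $M:=\Aut(T)$ has odd order, since an involution would reverse an arc. By Theorem~\ref{theo=set}, there is a defining set $S$ for $(A(T),M,G)$.

Then $G\leq M_S$, and $M_S$ fixes every $G$-orbit on $A(T)$ setwise. It therefore fixes the orbits of the reversed arcs. As every point lies on an arc, it also fixes every $G$-orbit on the diagonal of $\Omega^2$. Since $G$ is $2$-closed, we get $M_S=G$.

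Finally, if some point $u$ lies on no arc of $S$, then $A(T)\setminus S$ contains the arcs joining $u$ to all other points. In this case we replace $S$ by $A(T)\setminus S$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{theo=main}]
A permutation fixing every $G$-orbit on $\Omega^2$ preserves every $G$-invariant binary relation on $\Omega$. Acting on the first coordinate, it also preserves every $G$-invariant binary relation on $\Omega\times\{1,\ldots,m\}$. So each of (2), (3) and (4) implies (1).

Conversely, assume (1), and take $T$ and $S$ from Lemma~\ref{lem=arcs}. Let $T'$ be obtained from $T$ by reversing the arcs in $S$. Then $\Aut(T)\cap\Aut(T')=\Aut(T)_S=G$, which gives (2). For (3), use one colour for $S$, a second for $A(T)\setminus S$, and a third for the remaining pairs.

To prove (4), define a digraph $\G_m$ on $\Omega\times\{1,\ldots,m\}$ as follows. Write $u_i$ for $(u,i)$, and call $\{u_1,\ldots,u_m\}$ the {\em fibre} over $u$. There are no arcs inside a fibre. For $(u,v)\in A(T)$ and $1\leq i,j\leq m$, join $u_i$ and $v_j$ by the single arc
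\[
\begin{array}{ll}
(v_j,u_i)&\text{if }(u,v)\in S\text{ and }i+j\leq m,\\[2pt]
(u_i,v_j)&\text{otherwise.}
\end{array}
\]
Call the arcs of the first kind {\em reversed}. Then $\G_m$ is oriented and $G\leq\Aut(\G_m)$.

Let $\sigma\in\Aut(\G_m)$. Two distinct vertices are non-adjacent exactly when they lie in the same fibre, so $\sigma$ induces a permutation $g$ of $\Omega$. Let $(u,v)\in A(T)$. Among the $m^2$ arcs between the fibres over $u$ and $v$, the number of reversed ones is $m(m-1)/2$ if $(u,v)\in S$, and $0$ otherwise. Since $0<m(m-1)/2<m^2/2$, the majority of these arcs follow $T$, and a nonempty minority exists exactly when $(u,v)\in S$. Hence $g\in\Aut(T)_S=G$.

Now $\sigma g^{-1}$ fixes every fibre setwise and preserves the set of reversed arcs. Given $u\in\Omega$, choose $v$ such that $(u,v)$ or $(v,u)$ lies in $S$. Exactly $m-i$ reversed arcs join $u_i$ to the fibre over $v$. These numbers are distinct for $1\leq i\leq m$, so $\sigma g^{-1}$ fixes every $u_i$. Thus $\sigma=g$ and $\Aut(\G_m)=G$.

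Finally, let $G$ be transitive and put $n:=|\Omega|$. Then $T$ is regular of valency $(n-1)/2$, and the arcs in $S$ form a regular digraph of some valency $s$. Before any arcs are reversed, $u_i$ has in- and out-valency $m(n-1)/2$. The reversal turns $s(m-i)$ of its outgoing arcs into incoming arcs, and equally many incoming arcs into outgoing arcs. So $\G_m$ is regular. This completes the proof of Theorem~\ref{theo=main}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor=arity}]
The automorphism group of a $k$-ary relation is clearly $k$-closed. Conversely, let $G\leq\Sym(\Omega)$ be $k$-closed of odd order. As in Lemma~\ref{lem=arcs}, take a tournament $T$ with $G\leq M:=\Aut(T)$, and recall that $|M|$ is odd. Let $D$ be the set of $k$-tuples $(u,v,\ldots,v)$ with $u\neq v$, and put $X:=\Omega^k\setminus D$. By Theorem~\ref{theo=set}, there is a defining set $S$ for $(X,M,G)$. Put
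\[
R:=S\cup\{(u,v,\ldots,v)\mid(u,v)\in A(T)\}.
\]
Since $D$ is invariant under $\Sym(\Omega)$, the automorphism group of $R$ is $M_S$. This group contains $G$ and fixes every $G$-orbit on $X$ setwise. As $k\geq3$, the set $X$ contains all tuples $(u,\ldots,u,v)$. So $M_S$ fixes every $G$-orbit on $\Omega^2$, and hence every $G$-orbit on $D$. Since $G$ is $k$-closed, $M_S=G$.
\end{proof}

\begin{rem}\label{rem=sharp}
For an odd integer $\ell\geq1$, let $G$ be the wreath product $\mz_3^2\wr\mz_\ell$ of two regular groups, acting on $\ell$ blocks of size $9$. Then $G$ is transitive of odd order, and it is $2$-closed because both factors are.

Let $\G$ be any $G$-invariant digraph on these $9\ell$ points. A block induces a Cayley digraph of $\mz_3^2$, which by \cite{Babai} has an automorphism outside $\mz_3^2$. From one block to another, either all arcs or no arcs are present. So this automorphism, extended by the identity on the other blocks, lies in $\Aut(\G)\setminus G$. Hence $G$ is not the automorphism group of any digraph. This shows that Theorem~\ref{theo=main} fails with one tournament in (2), with two colours in (3), and with $m=1$ in (4). It also shows that Corollary~\ref{cor=arity} fails for $k=2$.
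\end{rem}

\end{document}
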